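\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\prf}{\mathcal{P}}
\newcommand{\gram}{\mathbf{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Lab}{\mathsf{L}}
\newcommand{\Nes}{\mathsf{N}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\bal}{\operatorname{bal}}
\newcommand{\walk}[1]{\overset{#1}{\leadsto}}
\newcommand{\dm}[1]{\langle #1\rangle}

\title{Optimal Proof Transformations Between Abstract Calculi\\ with Horn Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

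\begin{document}
\maketitle

\begin{abstract}
Lyon and Ostropolski-Nalewaja showed that explicit (labeled) and implicit (nested) sequent calculi for Horn properties are the bottoms and tops of lattices of polynomially equivalent calculi. We extend their theorem to all abstract calculi, replace its hypotheses by a necessary and sufficient condition, and determine the cost of the equivalence. In the worst case, an implicit proof of size $N$ requires an explicit proof of size $\Theta(N^{4})$, and of size $\Theta(N^{5/2})$ if it ends in a single sequent. The lower bounds hold for a fixed grammar logic and every sound choice of Horn rules for it, so the previously stated quadratic bound fails. For regular path conditions, which include those of $\mathsf{S4}$ and intuitionistic logic, we lower the two exponents to $2$ and $4/3$ when proofs are measured as trees, and both values are optimal. Finally, when repeated sequents are counted once, eliminating Horn rules costs $2^{\Theta(\sqrt N)}$, already for $\mathsf{S5}$.
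\end{abstract}

\section{Introduction}\label{sec:intro}

Many modal and intuitionistic logics have cut-free proof systems of two kinds. A \emph{labeled} calculus~\cite{Sim,Vig} works with graphs of Gentzen sequents, and treats frame conditions such as transitivity by structural rules that add edges. A \emph{nested} calculus~\cite{Bru,Kas} works with trees of sequents, and can treat the same conditions by rules that move formulae along paths~\cite{GPT,TIG}. Translations between the two were long constructed separately for each family of logics.

Lyon and Ostropolski-Nalewaja~\cite{LO} replaced these case studies by one theorem about \emph{abstract calculi}. They call a calculus \emph{explicit} if it reasons about edges through Horn rules alone, and \emph{implicit} if it does so through path conditions drawn from a single grammar. Their main theorem says that every explicit calculus is the bottom, and every implicit calculus the top, of a finite lattice of calculi whose proofs are inter-translatable in polynomial time. The other members of the lattice arise by moving Horn rules into the path conditions, in an order that respects the dependencies between these rules. They also state two size bounds: a proof does not grow on the way up, and it grows at most quadratically on the way down.

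This leaves two questions. Which calculi are equivalent once these restrictions on their form are dropped? What is the exact cost of the equivalence? We obtain the following answers, whose quantitative part is collected in Figure~\ref{fig:bounds}.

\smallskip
$\bullet$ We give an exact criterion, \emph{covering}, for one calculus to simulate another with the same logical rules, independently of the underlying logic. Every such simulation can be made polynomial (Theorem~\ref{thm:criterion}). With auxiliary edge types, every abstract calculus belongs to a lattice of polynomially equivalent calculi with an explicit bottom and an implicit top (Theorem~\ref{thm:lattice}).

$\bullet$ Moving down a lattice turns a proof of size $N$ into one of size $O(N^4)$. For \emph{complete} proofs, which end in a single sequent, the bound is $O(N^{5/2})$ (Theorem~\ref{thm:transfer}). Both bounds are attained by the standard calculi for one grammar logic. No other sound set of Horn rules does better for that logic, even with auxiliary edge types (Theorem~\ref{thm:cf-lower}).

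$\bullet$ For regular path conditions and proofs measured as trees, we get below the quadratic bound. A complete proof with $\ell$ inferences and size $N$ becomes an explicit proof with $O(\ell\log\ell)$ inferences and size $O((N\log N)^{4/3})$ (Theorem~\ref{thm:regular}). For the two examples treated in~\cite{LO}, the target is the usual labeled calculus. The exponent $4/3$ is optimal (Theorem~\ref{thm:reg-lower}).

$\bullet$ In the size measure of~\cite{LO}, which counts a repeated g-sequent once, moving up a lattice costs $2^{\Theta(\sqrt N)}$ in the worst case (Theorems~\ref{thm:transfer} and~\ref{thm:up-lower}).

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{|l|l|c|c|}
\hline
Translation & Measure & Complete proofs & All proofs\\
\hline
Implicit to explicit & size or tree size & $\Theta(N^{5/2})$ & $\Theta(N^4)$\\
Regular to explicit & tree size & $N^{4/3+o(1)}$ & $\Theta(N^2)$\\
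Explicit to implicit & size & $2^{\Theta(\sqrt N)}$ & $2^{\Theta(\sqrt N)}$\\
Explicit to implicit & tree size & $\le N$ & $\le N$\\
\hline
\end{tabular}
\caption{Worst-case cost of translating a proof of measure $N$. The measures are defined in Section~\ref{sec:size}. The last row is essentially the result of~\cite{LO}.\label{fig:bounds}}
\end{figure}

\smallskip
Thus both size bounds of~\cite[Section~5]{LO} need correction. The quadratic bound is stated there in the theorems ``Down the Upward Space'' and ``Down the Downward Space''. Their argument allows a quadratic increase in both the size of g-sequents and the number of inferences, and these factors multiply. The other bound, stated in ``Up the Upward Space'' and ``Up the Downward Space'', fails because deleting edges can make equal g-sequents different. The polynomial-time equivalence proved in~\cite{LO} is unaffected, since proofs are presented as trees.

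\smallskip
\noindent\textbf{Related Work.} The exchange of structural rules for propagation rules was developed for tense and grammar logics in~\cite{CLRT,GPT,TIG}, and as the method of structural refinement in~\cite{Lyo}. We take our framework, and the use of saturation, from~\cite{LO}. The link between Horn rules and context-free reachability is classical~\cite{Yan}.

Our bounds adapt three known ideas. First, context-free reachability has certificates of quadratic size~\cite{CMS}, and two cycles of coprime lengths are the standard way to force quadratically long paths~\cite{BCN,Hel}. We reproduce this effect inside a tree, on many branches of a proof, and for every grammar defining the logic. Second, we use the folding of two-way paths~\cite{CDLV} and the ``Z-shapes'' that arise when a path is inferred from a walk~\cite{AR,NHYS}. Third, our translation for regular calculi uses shortcuts along a balanced decomposition of a tree, as in data structures for path queries~\cite{Cha,Hag}. Bonet and Buss~\cite{BB} showed that deriving prescribed edges of a fixed tree by transitivity has inverse-Ackermann overhead, a problem they met in simulating deduction rules by Frege systems.

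\smallskip
\noindent\textbf{Organization of Paper.} Section~\ref{sec:overview} explains the ideas informally, and Section~\ref{sec:calculi} recalls the framework. Section~\ref{sec:cover} introduces covering. Section~\ref{sec:generic} proves the equivalence theorems and upper bounds, Section~\ref{sec:lower} proves the lower bounds for concrete logics, and Section~\ref{sec:conclusion} concludes.

\section{Overview of the Arguments}\label{sec:overview}

Consider the modal logic $\mathsf{S4}$, and read all rules bottom-up. If a vertex carries $\Diamond\varphi$, then the nested calculus sends $\varphi$ to any descendant in one inference. The labeled calculus must first create an edge to that descendant by transitivity. The two proofs share a \emph{core}, consisting of the edges that were not added by Horn rules. Our general transformation keeps the core of each g-sequent and derives from it all edges that the target calculus can derive.

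A graph on $n$ vertices has room for $O(n^2)$ edges, and one new vertex may make $\Theta(n^2)$ of them derivable. Each then costs an inference on a g-sequent of size up to $\Theta(n^2)$. If this happens on $n$ separate branches, a proof of size $n^2$ grows to size $n^5$. We force this behavior with a tree having two arms, of lengths $n$ and $n+1$. The path condition demands equally many steps on each arm, so the arms act as two coprime counters.

For a regular path condition, a part of the tree with few neighbors can be summarized by a bounded number of edges. A new vertex changes only logarithmically many summaries, and every path is composed of logarithmically many of them. This gives the near-linear number of inferences.

In the opposite direction, Horn rules can turn two different trees into the same graph. A labeled proof can then continue identically on both branches, whereas a nested proof must keep them apart. Repeating this $n$ times gives an exponential gap.

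\section{Abstract Sequent Calculi}\label{sec:calculi}

We recall the definitions of~\cite{LO} in the form that we need.

\subsection{Generalized Sequents and Rules}

Given a finite set of \emph{edge types}, a \emph{letter} is a type $a$ or its converse $\bar a$. We put $\bar{\bar a}=a$ and $\overline{x_1\cdots x_k}=\bar x_k\cdots\bar x_1$. \emph{Sequents} are elements of a fixed countably infinite set.

A \emph{g-sequent} $\G=\Gamma\vdash\Delta$ consists of an assignment $\Delta$ of sequents to a finite set of vertices, and a set $\Gamma$ of edges $w\E_a u$ between these vertices. Its size is $|\Gamma|+|\Delta|$. We also write the edge $w\E_a u$ as $u\E_{\bar a}w$. A \emph{walk} labeled $x_1\cdots x_k$ is a sequence of edges $v_0\E_{x_1}v_1,\dots,v_{k-1}\E_{x_k}v_k$. We write $\G\models w\walk{\sigma}u$ if a walk labeled $\sigma$ leads from $w$ to $u$, and $\G\models w\walk{L}u$ if this holds for some $\sigma\in L$.

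A \emph{system} $\gram$ is a finite set of productions $x\to\sigma$, with $x$ a letter and $\sigma$ a word, that contains $\bar x\to\bar\sigma$ whenever it contains $x\to\sigma$. We let $\gram(\sigma)$ be the set of words derivable from $\sigma$ in zero or more steps. A \emph{constraint} $C$ is a finite polytree in which every edge is labeled by a language $\gram(a)$. The system may vary from edge to edge. A g-sequent $\G$ \emph{satisfies $C$ with} a map $m$ on vertices if $\G\models m(v)\walk{L}m(v')$ for each edge $(v,v')$ of $C$ with label $L$. The map need not be injective.

\begin{definition}[Abstract Calculus]
An \emph{abstract calculus} is a finite set of rules of the following kinds.
\begin{enumerate}
\item A \emph{constrained rule} has a constraint $C$ and a fixed number $k$ of premises. It infers $\Gamma\vdash\Delta$ from $\Gamma\vdash\Delta_1,\dots,\Gamma\vdash\Delta_k$, where the conclusion satisfies $C$ with a map $m$, and each $\Delta_i$ has the same vertices as $\Delta$ and differs from it only on the image of $m$. It is an \emph{initial} rule if $k=0$. Otherwise $C$ has one vertex (a \emph{local} rule) or two (a \emph{reachability} rule).
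\item An \emph{expansion rule} has a letter $x$. It infers $\Gamma\vdash\Delta,w:S$ from $\Gamma,w\E_xu\vdash\Delta,w:S_1,u:S_2$, where $u$ is fresh. A rule permitting several letters is treated as several rules.
\item The \emph{Horn rule} $x\to\sigma$ infers $\Gamma\vdash\Delta$ from $\Gamma,w\E_xu\vdash\Delta$, provided that $w\walk{\sigma}u$ holds in the conclusion.
\end{enumerate}
Rules of the first two kinds also have a \emph{sequent constraint}. This is an arbitrary relation that must hold between the sequents at the active vertices of the premises and conclusion, and the rest of $\Delta$. It does not involve $\Gamma$.
\end{definition}

We write $\HH(\A)$ for the Horn rules of a calculus $\A$, and $\gram(\HH)$ for the system formed by a set $\HH$ of Horn rules and their converses.

To compare calculi that use different edge types, we fix a set of \emph{base} types and call all other types \emph{auxiliary}. Expansion rules add only base edges, and we consider only proofs of \emph{base} g-sequents, all of whose edges have base types. The setting of~\cite{LO} is the case in which every type is a base type.

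\subsection{Proofs and their Size}\label{sec:size}

A \emph{proof} $\prf$ is a finite tree of inferences with initial rules at its leaves. It is \emph{complete} if it ends in a g-sequent $\vdash w:S$. Its \emph{length} $\ell(\prf)$ is its number of nodes, its \emph{quantity} $q(\prf)$ is its number of distinct g-sequents, and its \emph{width} $\wid(\prf)$ is the largest size of a g-sequent in it. Its \emph{size} and \emph{tree size} are
\[
s(\prf)=\wid(\prf)\cdot q(\prf)\qquad\text{and}\qquad t(\prf)=\wid(\prf)\cdot\ell(\prf).
\]
The first is the measure of~\cite{LO}. Clearly $s(\prf)\le t(\prf)$. Algorithms receive proofs as trees annotated with their inferences. Constants in asymptotic notation depend only on the calculi involved.

\subsection{Upward Spaces and Variants}

A calculus is \emph{explicit} if all labels in its constraints are singletons $\{a\}$, given by the empty system. It is \emph{implicit} if it has no Horn rules and all labels come from the same system.

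Let $\A$ be explicit with Horn rules $\HH$. A set $\HH'\subseteq\HH$ is \emph{anti-fracturable} if no type added by a rule of $\HH'$ occurs, in either direction, on the right-hand side of a rule of $\HH\setminus\HH'$. The calculus $f(\A,\HH')$ results from deleting $\HH'$ and replacing each label $\{a\}$ by $\gram(\HH')(a)$. The \emph{upward space} $\UU(\A)$ consists of these calculi for anti-fracturable $\HH'$, ordered by inclusion of the sets $\HH'$. Since such sets are closed under union and intersection, it is a lattice. Its bottom is $\A$ and its top is the implicit calculus $f(\A,\HH)$. These are the lattices of~\cite{LO}, where they also appear as the downward spaces of their tops.

We study a larger class of calculi.

\begin{definition}[Variant]
A \emph{variant} of $\A$ is a calculus obtained from $\A$ by arbitrarily changing its auxiliary types, its Horn rules, and the labels in its constraints.
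\end{definition}

\section{Saturation and Covering}\label{sec:cover}

A \emph{Horn step} is a bottom-up application of a Horn rule. The \emph{saturation} $\overline{\HH}(\G)$ is the least extension of $\G$ by edges that is closed under the rules $\HH$. It is monotone in the graph of $\G$. If $\G$ has $n$ vertices, it is reached in polynomial time by $O(n^2)$ Horn steps. We write $\sat_\A(\G)$ for the saturation under $\HH(\A)$.

Suppose that $\G'$ is obtained from $\G$ by Horn steps from $\HH$. Each edge $w\E_xu$ of $\G'$ has a \emph{parse tree}, whose root is the triple $(w,x,u)$. If the edge belongs to $\G$, the root is a \emph{terminal} leaf. Otherwise, consider the step that first added the edge. Reversing its walk if necessary, we get a walk from $w$ to $u$ whose label $\sigma$ satisfies $(x\to\sigma)\in\gram(\HH)$. The subtrees of the root are the parse trees of the edges of this walk, in order. These edges were present earlier, so the recursion terminates. The terminal leaves form a walk from $w$ to $u$ in $\G$. Its label, the \emph{yield}, belongs to $\gram(\HH)(x)$.

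The next lemma is standard; cf.~\cite{LO,Yan}.

\begin{lemma}\label{lem:sat}
$\overline{\HH}(\G)\models w\walk{\sigma}u$ iff $\G\models w\walk{\tau}u$ for some $\tau\in\gram(\HH)(\sigma)$.
\end{lemma}

\begin{proof}
From left to right, replace each edge of the walk by the walk given by its parse tree. Conversely, if $\sigma$ rewrites to $\tau$ in one step, then a saturated g-sequent with a $\tau$-walk from $w$ to $u$ also has a $\sigma$-walk from $w$ to $u$. Induction on the derivation finishes the proof.
\end{proof}

\begin{definition}[Covering]
A variant $\B$ of $\A$ \emph{covers} $\A$ if the following holds for every base g-sequent $\G$, every constrained rule, and every map $m$. If $\sat_\A(\G)$ satisfies the constraint of the rule in $\A$ with $m$, then $\sat_\B(\G)$ satisfies its constraint in $\B$ with $m$.
\end{definition}

The \emph{effective language} of a label $L$ of $\A$ is the set of words over base letters derivable in $\gram(\HH(\A))$ from words of $L$. For a base g-sequent $\G$, Lemma~\ref{lem:sat} shows that $\sat_\A(\G)\models w\walk{L}u$ iff $\G$ has a walk from $w$ to $u$ with label in the effective language. Hence variants with the same effective languages cover each other.

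\begin{example}
Take an explicit calculus with the Horn rules $a\to\varepsilon$ (reflexivity) and $a\to aa$ (transitivity). Absorbing reflexivity alone changes the label $\{a\}$ to $\{\varepsilon,a\}$ and keeps transitivity as a rule. The result lies outside the upward space, since the absorbed set is not anti-fracturable. Yet the effective language is still $a^*$, so the two calculi cover each other.
\end{example}

\begin{lemma}\label{lem:space}
If $\A$ is explicit, then any two members of $\UU(\A)$ cover each other.
\end{lemma}

\begin{proof}
Let $\HH'\subseteq\HH=\HH(\A)$ be anti-fracturable, and let $\G_1$ be the saturation of $\G$ under $\HH\setminus\HH'$. Edges added by $\HH'$ enable no new step of $\HH\setminus\HH'$, so $\overline{\HH'}(\G_1)=\overline{\HH}(\G)$. By Lemma~\ref{lem:sat}, $\G_1$ has a walk from $w$ to $u$ with label in $\gram(\HH')(a)$ iff $w\E_au$ belongs to $\overline{\HH}(\G)$. The latter condition does not depend on $\HH'$.
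\end{proof}

\begin{definition}[Core]
Let $\G_\nu$ be the g-sequent at a node $\nu$ of a proof in $\A$. Its \emph{core} $\G_\nu^\circ$ has the same vertices and sequents, but only the edges of the end g-sequent and those added by expansions below $\nu$.
\end{definition}

The core is a base g-sequent. Replaying the Horn inferences below $\nu$ shows that $\G_\nu$ is obtained from it by Horn steps. In particular, comparing sets of edges,
\begin{equation}\label{eq:core}
\G_\nu^\circ\subseteq\G_\nu\subseteq\sat_\A(\G^\circ_\nu).
\end{equation}

\section{Generic Transformations and their Cost}\label{sec:generic}

\subsection{Arbitrary Calculi}

One transformation serves for every pair of calculi related by covering. By Lemma~\ref{lem:space}, it applies in both directions within an upward space, where item~(2) below concerns the downward direction.

\begin{theorem}[Transfer]\label{thm:transfer}
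Let $\B$ cover $\A$. From a proof $\prf$ in $\A$ one can compute in $\mathrm{PTIME}$ a proof $\prf'$ of the same g-sequent in $\B$ such that:
\begin{enumerate}
\item $t(\prf')=O(t(\prf)^4)$. If $\prf$ is complete, then $t(\prf')=O(t(\prf)^{5/2})$ and $\ell(\prf')=O(\ell(\prf)^3)$.
\item If $\HH(\A)\subseteq\HH(\B)$, then the same bounds hold with $s$ and $q$ in place of $t$ and $\ell$.
\item If $\HH(\B)=\emptyset$, then $t(\prf')\le t(\prf)$.
\item In all cases, $s(\prf')\le 2^{O(\sqrt{s(\prf)})}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first arrange that equal g-sequents are always derived by the same inference. For each g-sequent of $\prf$, choose an occurrence with a shortest subproof. Rebuild the proof from the root, always using the last inference of the chosen subproof. By induction on the length of that subproof, the process terminates and gives a proof that is no longer. It introduces no new g-sequent, so no measure increases. Afterwards, no g-sequent repeats along a branch.

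Now replace each $\G_\nu$ by $\G^*_\nu:=\sat_\B(\G^\circ_\nu)$, and consider the inference with conclusion at $\nu$.

If it is a Horn inference, its premise and conclusion have the same core, and we merge the two nodes. If it is a constrained inference, the cores of its premises and conclusion have the same graph, and so do their saturations. By~\eqref{eq:core}, $\sat_\A(\G_\nu^\circ)$ satisfies the constraint in $\A$ with the map used by the inference. By covering, $\G^*_\nu$ satisfies the constraint in $\B$ with that map. The sequents are unchanged, so the inference is valid in $\B$.

If it is an expansion with premise at $\nu'$, apply the same expansion to $\G^*_\nu$. The result lies between $\G^\circ_{\nu'}$ and $\G^*_{\nu'}$, so its saturation is $\G^*_{\nu'}$. We insert the Horn steps of this saturation, in a fixed deterministic order. At the root we likewise insert the steps that saturate the end g-sequent. This defines $\prf'$ in polynomial time.

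Write $\ell,q,s,t$ for the measures of $\prf$. Let $n$ be the largest number of vertices of a g-sequent of $\prf$, and let $k$ be the number of distinct pairs $(\G_\nu,\G_\nu^*)$. The g-sequents inserted for an expansion are determined by the pair at its conclusion. Hence
\[
\wid(\prf')=O(n^2),\qquad \ell(\prf')=O(\ell n^2),\qquad q(\prf')=O(kn^2).
\]
We have $qn\le s$ and $\ell n\le t$. If $\prf$ is complete, it contains g-sequents with $1,2,\dots,n$ vertices, so $n\le q\le\ell$ and $n^2\le s\le t$.

(1) We get $t(\prf')=O(\ell n^4)=O(tn^3)$. Now use $n\le t$ in general, and $n\le\sqrt t$ and $n\le \ell$ for complete proofs.

(2) Here~\eqref{eq:core} gives $\G^*_\nu=\sat_\B(\G_\nu)$. So $k=q$ and $s(\prf')=O(sn^3)$, and we conclude as in (1).

(3) Here $\G_\nu^*=\G_\nu^\circ$, and nothing is inserted.

(4) Every branch has at most $q$ nodes, so $k\le\ell\le2^{O(q)}$. A core results from $\G_\nu$ by deleting edges, so also $k\le q\,2^{\wid(\prf)}$. One of $q$ and $\wid(\prf)$ is at most $\sqrt s$. Therefore $s(\prf')=O(kn^4)\le2^{O(\sqrt s)}$.
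\end{proof}

\subsection{Polynomial Equivalence and Lattices}

The logic of a calculus is specified by its sequent constraints. The next theorem shows that covering is the weakest hypothesis under which a logic-independent simulation exists.

\begin{theorem}[Exact Criterion]\label{thm:criterion}
Let $\A$ be a calculus with at least one proof, and let $\B$ be a variant of $\A$. The following are equivalent, where sequent constraints are always chosen identically in the two calculi.
\begin{enumerate}
\item $\B$ covers $\A$.
\item For every choice of sequent constraints, proofs in $\A$ translate in $\mathrm{PTIME}$ into proofs of the same g-sequents in $\B$.
\item For every choice of sequent constraints, every g-sequent provable in $\A$ is provable in $\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Covering does not involve sequent constraints, so (1) implies (2) by Theorem~\ref{thm:transfer}. Clearly (2) implies (3).

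Suppose that (1) fails for a g-sequent $\G$, a rule $\rho$, and a map $m$. The core of a leaf of some proof in $\A$ gives a base g-sequent whose $\A$-saturation satisfies the constraint of an initial rule $\iota$. Add a disjoint copy of it to $\G$. By Lemma~\ref{lem:sat}, $\rho$ and $m$ still witness the failure. Assign pairwise distinct sequents to the vertices, so that a map into $\G$ is determined by the sequents at its values.

If $\rho$ is initial, let its sequent constraint accept only the tuple of sequents determined by $m$, and make all other sequent constraints empty. Otherwise, choose a sequent $S^*$ not used in $\G$. Let $\rho$ require the tuple determined by $m$ in its conclusion, and $S^*$ at the active vertices of its premises. Let the sequent constraint of $\iota$ hold exactly when $S^*$ occurs, and make all others empty.

In both cases $\A$ proves $\G$: saturate, apply $\rho$, and close any premises by $\iota$. A proof in $\B$ would have to use $\rho$. Its lowest application of $\rho$ would use the map $m$ and have only Horn inferences below it. Then $\sat_\B(\G)$ would satisfy the constraint of $\rho$ with $m$, a contradiction. So (3) fails.
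\end{proof}

We can now remove the assumption of~\cite{LO} that the given calculus is explicit or implicit.

\begin{theorem}[A Lattice for Every Calculus]\label{thm:lattice}
From any abstract calculus $\A$ one can compute in $\mathrm{PTIME}$ an explicit variant $\A_0$ such that some member of $\UU(\A_0)$ has exactly the same proofs as $\A$. Proofs translate between any two members of $\UU(\A_0)$ within the bounds of Theorem~\ref{thm:transfer}.
\end{theorem}

\begin{proof}
Let $\gram_1,\dots,\gram_k$ be the systems used in the labels of $\A$. For each $j$ and each type $a$ of $\A$, take a fresh auxiliary type $a^{(j)}$, and extend this notation to letters and words. Let $\HH'$ consist of the Horn rules $a^{(j)}\to a$, and $x^{(j)}\to\sigma^{(j)}$ for $(x\to\sigma)\in\gram_j$. Let $\A_0$ have the Horn rules $\HH(\A)\cup\HH'$, and the label $\{a^{(j)}\}$ wherever $\A$ has $\gram_j(a)$.

The set $\HH'$ is anti-fracturable, since $\HH(\A)$ mentions no fresh type. The calculus $f(\A_0,\HH')$ has the Horn rules $\HH(\A)$, so no edge of a fresh type occurs in its proofs. The words of $\gram(\HH')(a^{(j)})$ without fresh letters are exactly those of $\gram_j(a)$. Thus $f(\A_0,\HH')$ and $\A$ have the same proofs. The last claim follows from Lemma~\ref{lem:space}.
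\end{proof}

\subsection{Regular Calculi}

Call a calculus \emph{regular} if all its effective languages are regular. The calculi for regular grammar logics with converse~\cite{DN} are examples. For these calculi we can avoid full saturation. Case~(b) of the next theorem includes the calculi $\mathsf{G3I}'$ and $\mathsf{G3S4}$ of~\cite{LO}, with $\A$ any member of their upward spaces.

\begin{theorem}[Regular Transfer]\label{thm:regular}
Consider the following property of a pair $\A,\B$. Every proof $\prf$ in $\A$ translates in $\mathrm{PTIME}$ into a proof $\prf'$ of the same g-sequent in $\B$ with $t(\prf')=O(t(\prf)^2)$, and for complete $\prf$,
\[
\ell(\prf')=O\big(\ell(\prf)\log\ell(\prf)\big)\qquad\text{and}\qquad t(\prf')=O\big((t(\prf)\log t(\prf))^{4/3}\big).
\]
\begin{enumerate}
\item[(a)] Every regular calculus $\A$ has an explicit variant $\B$ with this property such that $\A$ and $\B$ cover each other.
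\item[(b)] The property holds whenever $\B$ covers $\A$ and is an explicit calculus with one edge type whose Horn rules are transitivity and, optionally, reflexivity.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The target calculus.} For (a), take a finite automaton for each effective language, with $\varepsilon$-transitions allowed, one initial state, and one different final state. Let $Q$ be the disjoint union of the sets of states. The calculus $\B$ has an auxiliary type $[i,j]$ for all $i,j\in Q$. It has the Horn rule $[i,j]\to\xi$ for each transition from $i$ to $j$ reading $\xi$, a letter or $\varepsilon$. It also has all \emph{composition} rules $[i,k]\to[i,j][j,k]$. Each label becomes $\{[i,j]\}$, where $i$ and $j$ are the initial and final states of its automaton.

We view an edge $w\E_{[i,j]}u$ as an \emph{arc} from the \emph{point} $(w,i)$ to the point $(u,j)$, and say that $(w,i)$ lies \emph{over} $w$. For a base g-sequent $\G$, let $D(\G)$ be the digraph of arcs added by the rules for transitions. The arcs of $\sat_\B(\G)$ are exactly the pairs joined by a nonempty path in $D(\G)$. Paths from initial to final states correspond to walks in $\G$ that the automaton accepts. So $\A$ and $\B$ cover each other.

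For (b), let $Q=\{0\}$ and let $[0,0]$ be the only edge type. Let $D(\G)$ be the graph of $\G$, with all loops added if reflexivity is a rule. The same description of $\sat_\B(\G)$ holds, with transitivity as composition. From now on we treat both cases together.

\emph{Arbitrary proofs.} Write $\ell,t$ for the measures of $\prf$, and $n$ for the largest number of vertices of a g-sequent in it. We traverse $\prf$ from the root, drop its Horn inferences, and copy all other inferences. Before copying a constrained inference at $\nu$, we must add one arc for each edge of its constraint. By~\eqref{eq:core} and covering, the ends of this arc are joined by a nonempty path in $D(\G_\nu^\circ)$. A shortest such path has at most $n|Q|$ arcs, so $O(n)$ Horn steps suffice. Additional edges never invalidate a later inference. We obtain $\ell(\prf')=O(\ell n)=O(t)$. Each inference adds at most one edge and one vertex, so $\wid(\prf')\le\wid(\prf)+2\ell(\prf')=O(t)$. This gives the quadratic bound.

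\emph{A decomposition for complete proofs.} Now let $\prf$ be complete. Form an undirected tree $T$ with one vertex for the vertex of the end g-sequent, and one for each expansion inference of $\prf$, attached where that inference attaches its fresh vertex. Then $T$ has at most $\ell$ vertices, and the graph of each core is identified with a subtree of $T$.

We split $T$ recursively into connected \emph{pieces}, starting with $T$ itself. In each piece $X$ we choose a \emph{pivot} $z$, and the components of $X\setminus\{z\}$ are the children of $X$. Let $\partial X$ be the set of vertices outside $X$ adjacent to $X$. If $|\partial X|\le2$, we choose a centroid of $X$. Each child then has at most $|X|/2$ vertices and at most three neighbors. If $|\partial X|=3$, we choose the vertex where the paths between the three neighbors meet. It lies in $X$, and each child then has at most two neighbors. Thus $|\partial X|\le3$ always holds, and every vertex lies in $O(\log\ell)$ pieces.

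Let $D=D(\G^\circ_\nu)$ for the current node $\nu$. A \emph{shortcut for $X$} is a pair of points over $\partial X$ joined by a path in $D$ whose interior is nonempty and lies over $X$. A piece has at most $9|Q|^2$ shortcuts. Arcs of $D$ join points over equal or adjacent vertices, which gives the following observation.
\begin{quote}
$(\ast)$ If the interior of a path in $D$ is nonempty and lies over a piece $Y$, and its ends do not lie over $Y$, then its ends form a shortcut for $Y$.
\end{quote}
During the traversal we keep all arcs of $D$ and all shortcuts in the current g-sequent. At the root this takes $O(1)$ steps, since a single vertex gives no shortcuts.

\emph{Expansions.} Suppose that an expansion attaches $u$ to $w$. We add the $O(1)$ new arcs of $D$, whose ends all lie over $\{w,u\}$. Every arc on a path witnessing a shortcut for $X$ has an end over $X$. So new shortcuts arise only for the $O(\log\ell)$ pieces containing $w$ or $u$. We treat these pieces in turn, children before parents.

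Given a shortcut for $X$, take a witnessing path with distinct interior points and cut it at the points over the pivot of $X$. This gives at most $|Q|+1$ segments. Each is an arc of $D$ or has its interior over a single child of $X$. By $(\ast)$, the ends of each segment are already joined by an arc. So at most $|Q|$ compositions add the shortcut, and the expansion costs $O(\log\ell)$ steps in total.

\emph{Constrained inferences.} Suppose that we need the arc joining the ends of a nonempty path in $D$, from a point over $w$ to a point over $u$. Let $Z$ consist of the pivots of all pieces containing $w$ or $u$. Then $w,u\in Z$ and $|Z|=O(\log\ell)$. The components of $T\setminus Z$ are the maximal pieces containing neither $w$ nor $u$. Choose the path with distinct interior points, and cut it at all points over $Z$. By $(\ast)$, each of the at most $|Q||Z|+1$ segments is an arc of $D$ or witnesses a shortcut. Hence $O(\log\ell)$ compositions add the required arc.

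\emph{Counting.} The construction takes polynomial time and gives $\ell':=\ell(\prf')=O(\ell\log\ell)$. The width of $\prf'$ is $O(n^2)$, and it is at most $2\ell'$ because $\prf'$ is complete. It is therefore $O((n^2)^{2/3}\ell'^{1/3})$. Since $n\ell\le t$, we get $t(\prf')=O((n\ell')^{4/3})=O((t\log t)^{4/3})$.
\end{proof}

\section{Instantiating the Bounds}\label{sec:lower}

We prove the lower bounds for the usual calculi of modal logics with converse. Formulae are given by
\[
\varphi::=p\mid\neg p\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid[x]\varphi\mid\dm{x}\varphi,
\]
where $p$ ranges over atoms and $x$ over base letters. Sequents are finite sets of formulae, and a vertex \emph{carries} the elements of its sequent. The explicit calculus $\Lab(\HH)$ has the Horn rules $\HH$ and the following rules, read bottom-up.
\begin{itemize}
\item[$(id)$] Close the branch if a vertex carries an atom and its negation.
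\item[$(\lor)$] Replace $\varphi\lor\psi$ by $\varphi$ and $\psi$.
\item[$(\land)$] Replace $\varphi\land\psi$ by $\varphi$ in one premise and by $\psi$ in the other.
\item[{$([x])$}] Remove $[x]\varphi$ from $w$, and add an edge $w\E_xu$ to a fresh vertex with sequent $\{\varphi\}$.
\item[$(\dm{x})$] If $w$ carries $\dm{x}\varphi$ and $w\E_xu$ is present, add $\varphi$ to $u$. Here $u$ may equal $w$.
\end{itemize}
Since sequents are sets, the principal formula may also be kept. Vertices, edges, and literals are never removed along a branch. A proof of $\varphi$ is a proof of $\vdash o:\{\varphi\}$. Below, $p,r,p_0,p_1,\dots$ are distinct atoms.

We put $\Nes(\HH):=f(\Lab(\HH),\HH)$, which is essentially the deep nested calculus of~\cite{TIG}. By Lemma~\ref{lem:space} and Theorem~\ref{thm:transfer}, $\Lab(\HH)$ and $\Nes(\HH)$ prove the same g-sequents. By the usual rule-by-rule soundness argument, the formulae they prove hold in all Kripke models whose frames are closed under $\HH$.

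\subsection{A Grammar Logic Attaining the General Bounds}

Let $\Sigma$ consist of five types $a,b,c,e,g$ and their converses. Write $|\tau|_x$ for the number of occurrences of the letter $x$ in $\tau$, not counting $\bar x$. Put $\mu=e\bar eg\bar g$ and
\[
K=\big\{\tau\in(a^+\mu\,\bar a^+\mu)^+\;c\bar c\;(b^+\mu\,\bar b^+\mu)^+ \;:\; |\tau|_a=|\tau|_b\big\}.
\]
This is the intersection of a regular and a context-free language, so it has a context-free grammar with start symbol $d$. Take the five types and the nonterminals as base types, and let $\HH_0$ be the productions, read as Horn rules. Converses of nonterminals never arise from $d$, so $\gram(\HH_0)(d)\cap\Sigma^*=K$.

Call a variant of $\Nes(\HH_0)$ \emph{sound} if every formula that it proves is provable in $\Nes(\HH_0)$. The bottom $\Lab(\HH_0)$ of the lattice is one sound explicit variant.

\begin{theorem}\label{thm:cf-lower}
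There are formulae $\varphi_n$ with $O(n)$ symbols, and g-sequents $\G_n$, such that the following hold for every sound explicit variant $\B$ of $\Nes(\HH_0)$.
\begin{enumerate}
\item $\varphi_n$ has a proof in $\Nes(\HH_0)$ of length $O(n)$ and tree size $O(n^2)$. Every proof of $\varphi_n$ in $\B$ has quantity $\Omega(n^3)$ and size $\Omega(n^5)$.
\item $\G_n$ has a proof in $\Nes(\HH_0)$ of tree size $O(n)$. Every proof of $\G_n$ in $\B$ has size $\Omega(n^4)$.
\end{enumerate}
\end{theorem}

Fix such a $\B$. Let $\gram'=\gram(\HH(\B))$, and let $d'$ be the edge type required by its rule $(\dm{d})$. The marker $\mu$ was chosen to make the next lemma true.

\begin{lemma}\label{lem:rigid}
$\gram'(d')\cap\Sigma^*\subseteq K$.
\end{lemma}

\begin{proof}
Let $\sigma=x_1\cdots x_k\in\gram'(d')\cap\Sigma^*$. Then $\B$ proves $\dm{d}p\lor[x_1]\cdots[x_k]\neg p$: unfold the boxes, saturate, and apply $(\dm{d})$ and $(id)$. By soundness, $\Nes(\HH_0)$ proves it too. Consider the line with vertices $0,\dots,k$ and edges $(i-1)\E_{x_i}i$. Saturate it under $\HH_0$, and make $p$ true only at $k$. The second disjunct fails at $0$, so the saturation contains $0\E_dk$. By Lemma~\ref{lem:sat}, some $\tau\in K$ labels a walk from $0$ to $k$ in the line. It suffices to show that this walk only moves forward, for then $\sigma=\tau$.

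Suppose otherwise, and split the walk into maximal monotone runs. The first and last runs move forward, and each is at least as long as the run next to it. So some run of minimal length is neither first nor last. Write its label as $\bar\rho$. The preceding run ends with $\rho$ and the following run begins with $\rho$, so $\tau$ contains $\rho\bar\rho\rho$. Hence $\tau$ has a factor $y\bar yy$ or $xy\bar y\bar x$, for letters $x$ and $y$.

The only factors $y\bar y$ of $\tau$ are $e\bar e$, $g\bar g$, and $c\bar c$, which rules out $y\bar yy$. The factor $e\bar e$ is followed by $g$ but never preceded by $\bar g$. The factor $g\bar g$ is preceded by $\bar e$ but never followed by $e$. The factor $c\bar c$ is preceded by $\bar g$ and followed by $b$. This rules out $xy\bar y\bar x$.
\end{proof}

Call a letter $y$ \emph{useful} if $\gram'(y)\cap\Sigma^*\neq\emptyset$ and $\sigma_1y\sigma_2\in\gram'(d')$ for some $\sigma_1,\sigma_2\in\Sigma^*$. By Lemma~\ref{lem:rigid}, we then have $\sigma_1\tau\sigma_2\in K$ for all $\tau\in\gram'(y)\cap\Sigma^*$. So all these words $\tau$ have the same value of $|\tau|_a-|\tau|_b$, which we denote by $\bal(y)$. They also have the same value of $|\tau|_c$. If this value is $1$, we call the letter $y$ and all edges $w\E_yu$ \emph{central}.

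Let $\beta\ge1$ bound all values $|\bal(y)|$, let $\lambda\ge1$ bound the lengths of the right-hand sides in $\gram'$, and put $\delta=1/(8\beta\lambda)$. For $n\ge2$, let $T_n$ be the tree whose vertices are the prefixes of
\[
c,\quad e,\quad g,\quad a^ne,\quad a^ng,\quad b^{n+1}e,\quad b^{n+1}g,
\]
with an $x$-edge from $\sigma$ to $\sigma x$. Its root is the empty word.

\begin{lemma}\label{lem:central}
Let $\pi$ be a homomorphism from the graph of $\G$ to $T_n$, and let $\G'$ be obtained from $\G$ by Horn steps of $\B$.
\begin{enumerate}
\item If $\G'$ has a central edge, then $\G$ has a $c$-edge.
\item If $\G'$ has an edge $o\E_{d'}u$ with $\pi(o)$ the root, then $\G'$ has at least $\delta n^2$ central edges.
\end{enumerate}
\end{lemma}

\begin{proof}
All walks in $\G$ have labels in $\Sigma^*$. The yield of a central edge therefore contains $c$, which proves (1).

For (2), take the parse tree of $o\E_{d'}u$. All its letters are useful. By Lemma~\ref{lem:rigid}, its yield $\tau$ lies in $K$, and $\tau$ labels a walk in $T_n$ from the root. The marker $\mu$ can be read only at the root, at $a^n$, and at $b^{n+1}$. Hence
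\[
\tau\in(a^n\mu\,\bar a^n\mu)^+\;c\bar c\;(b^{n+1}\mu\,\bar b^{n+1}\mu)^+.
\]
So $k:=|\tau|_a=|\tau|_b$ is a positive multiple of $n(n+1)$.

Let $(w_i,y_i,u_i)$, for $0\le i\le h$, be the nodes on the path from the root of the parse tree to the terminal leaf with letter $c$. Every $y_i$ is central. Let $A_i$ count the letters $a$ of $\tau$ before the yield of the $i$th node, and let $B_i$ count the letters $b$ after it. All letters $a$ precede $c$, and all letters $b$ follow it. This yield therefore contains $k-A_i$ letters $a$ and $k-B_i$ letters $b$, so
\begin{equation}\label{eq:bal}
B_i-A_i=\bal(y_i).
\end{equation}
We have $A_0=0$ and $A_h=k$. The yield of a left sibling of a node on the path contains no $b$, and so contains at most $\beta$ letters $a$. Thus $0\le A_{i+1}-A_i\le\beta\lambda$. It follows that $A_i$ takes at least $n(n+1)/(\beta\lambda)$ values below $n(n+1)$.

By the form of $\tau$, the number $A_i$ is congruent modulo $n$ to $0$ or to the depth of $\pi(w_i)$. Likewise, $k-B_i$ is congruent modulo $n+1$ to $0$ or to the depth of $\pi(u_i)$. Together with~\eqref{eq:bal}, this shows that the triple $(w_i,y_i,u_i)$ leaves at most two residues for $A_i$ modulo $n$, and at most two modulo $n+1$. By the Chinese remainder theorem, one triple accounts for at most four values below $n(n+1)$. Each edge gives two triples, so there are at least $n(n+1)/(8\beta\lambda)$ central edges.
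\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf-lower}]
(1) Put $\theta=[e]r\lor[g]r$ and
\[
\varphi_n=\theta\lor[a]^n\theta\lor[b]^{n+1}\theta\lor\dm{d}p\lor\neg p\lor\bigwedge_{i=1}^n[c]p_i .
\]
In $\Nes(\HH_0)$, unfold the first three disjuncts, which builds $T_n$ without its $c$-edge. Then split the conjunction into $n$ branches, and apply $([c])$ on each. The word
\[
(a^n\mu\,\bar a^n\mu)^{n+1}\;c\bar c\;(b^{n+1}\mu\,\bar b^{n+1}\mu)^{n}\in K
\]
now labels a walk from $o$ to $o$, so $(\dm{d})$ and $(id)$ close the branch. Both length and width are $O(n)$.

Consider any proof of $\varphi_n$ in $\B$. The only diamond transports the atom $p$, so box formulae never move along existing edges. Each core is thus a tree, and sending a vertex to the label of its path from $o$ is a homomorphism to $T_n$. This remains true if a box is unfolded several times.

For each $i$, follow the branch that at every $(\land)$ inference selects the conjunct containing $p_i$. Inductively, every conjunction carried on this branch contains $p_i$, so the branch is well defined. Every vertex created on it by $([c])$ carries $p_i$, and no vertex on it carries $p_j$ for $j\ne i$.

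Only $p$ occurs with both signs in $\varphi_n$, and only $(\dm{d})$ applied at $o$ can introduce $p$. So the leaf of the branch has an edge $o\E_{d'}u$. By Lemma~\ref{lem:central}(2), it has at least $\delta n^2$ central edges, and the width is at least $\delta n^2$. Each inference adds at most one edge, so the branch has at least $\delta n^2$ distinct g-sequents with a central edge. By Lemma~\ref{lem:central}(1), their cores have a $c$-edge, so each has a vertex carrying $p_i$. The g-sequents obtained for different $i$ are therefore different. The quantity is at least $\delta n^3$, and the size is at least $\delta^2n^5$.

(2) Let $\G_n$ have the graph $T_n$, the sequent $\{\dm{d}p,\neg p\}$ at the root, and empty sequents elsewhere. It has a proof of length $2$ in $\Nes(\HH_0)$. In a proof in $\B$ no expansion is possible, and a leaf must have a $d'$-edge leaving the root. By Lemma~\ref{lem:central}(2), this leaf has at least $\delta n^2$ edges, whereas $\G_n$ has $O(n)$. Both width and quantity are thus $\Omega(n^2)$.
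\end{proof}

\subsection{Reflexivity and Transitivity}

From now on $a$ is the only base type, and we write $\Box$ and $\Diamond$ for $[a]$ and $\dm{a}$. Let $\HH_1=\{a\to\varepsilon,\ a\to aa\}$. Then $\Nes(\HH_1)$ is a regular calculus for $\mathsf{S4}$ with converse modalities. It shows that both exponents of Theorem~\ref{thm:regular} are optimal, in case (a) as well as case (b).

\begin{theorem}\label{thm:reg-lower}
Let $\B$ be any explicit variant of $\Nes(\HH_1)$.
\begin{enumerate}
\item There are formulae with proofs of tree size $O(n^3)$ in $\Nes(\HH_1)$, all of whose proofs in $\B$ have size $\Omega(n^4)$.
\item There are g-sequents with proofs of tree size $O(n)$ in $\Nes(\HH_1)$, all of whose proofs in $\B$ have size $\Omega(n^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $0=i_0,i_1,\dots,i_k$, with $k=n(n+1)$, be an Euler tour of the complete loopless digraph on $\{0,\dots,n\}$. Let $x_j=a$ if $i_{j-1}<i_j$, and $x_j=\bar a$ otherwise. Define
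\[
\omega_n=p_n,\quad \omega_i=p_i\lor\Box\omega_{i+1},\qquad
\psi_{k+1}=p\lor\neg p,\quad\psi_j=\dm{x_j}(\neg p_{i_j}\land\psi_{j+1}),
\]
and consider $\omega_0\lor\psi_1$. In $\Nes(\HH_1)$, unfold $\omega_0$ into a line whose $i$th vertex carries $p_i$. For $j=1,\dots,k$, send $\neg p_{i_j}\land\psi_{j+1}$ to vertex $i_j$, split it, and close the first premise. Finally close on $p$. This proof has length $O(n^2)$ and width $O(n)$.

In a proof in $\B$, every core is a tree, and $p_i$ is carried only at depth $i$ of the core. We choose a branch as follows. When $\neg p_{i_j}\land\psi_{j+1}$ is split at a vertex of depth $i_j$, select $\psi_{j+1}$. At any other depth, select $\neg p_{i_j}$. This branch can close only on $p$. So every $\psi_j$ is carried somewhere on it, and only at depth $i_{j-1}$. For each $j\le k$, the rule $(\dm{x_j})$ must therefore have used an edge between vertices of depths $i_{j-1}$ and $i_j$. The leaf has at least $\binom{n+1}{2}$ edges, so both width and quantity are $\Omega(n^2)$.

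(2) Take a directed line on $0,\dots,n$, where $n\ge2$, with $\{\Diamond p\}$ at $0$, with $\{\neg p\}$ at $n$, and with empty sequents elsewhere. It has a proof of length $2$ in $\Nes(\HH_1)$. A proof in $\B$ must add an edge from $0$ to $n$, and the walk given by its parse tree uses all $n$ edges of the line. Each of them is thus used by a Horn step that adds a new edge. One step uses $O(1)$ edges, so the quantity is $\Omega(n)$. The width is at least $n$.
\end{proof}

\subsection{Eliminating Horn Rules}

Finally, we show that Theorem~\ref{thm:transfer}(4) is optimal up to the constant in the exponent. The formulae use no converse modalities, so the result applies to the logics $\mathsf{K45}$ and $\mathsf{S5}$.

\begin{theorem}\label{thm:up-lower}
Let $\HH$ contain transitivity $a\to aa$ and Euclideanity $a\to\bar aa$. There are formulae with $O(n)$ symbols that have proofs of size $O(n^2)$ in $\Lab(\HH)$, and whose proofs have quantity at least $2^n$ in $\Nes(\HH)$ and in every other variant without Horn rules.
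\end{theorem}

\begin{proof}
Put $\chi_{n+1}=p\lor\neg p$, and for $1\le i\le n$ let
\[
\gamma_i=(\Box r\lor\Box p_i)\land\Box(r\lor\Box p_i),\qquad
\chi_i=\gamma_i\lor\Diamond(\neg p_i\land\chi_{i+1}).
\]
We prove $\chi_1$ in $\Lab(\HH)$, discarding principal formulae whenever the rule allows it. Suppose that $w_i$ carries $\chi_i$. Apply $(\lor)$ and split $\gamma_i$. Unfolding either conjunct creates two vertices, which we name $u_i$ and $w_{i+1}$, with sequents $\{r\}$ and $\{p_i\}$. The left conjunct gives the edges $w_i\E_au_i$ and $w_i\E_aw_{i+1}$, and Euclideanity adds $u_i\E_aw_{i+1}$. The right conjunct gives $w_i\E_au_i$ and $u_i\E_aw_{i+1}$, and transitivity adds $w_i\E_aw_{i+1}$.

Both branches have now reached the same g-sequent, and we continue them identically. Send $\neg p_i\land\chi_{i+1}$ to $w_{i+1}$, split it, close the first premise, and proceed with $\chi_{i+1}$. Each round contributes $O(1)$ distinct g-sequents, vertices, and edges. Quantity and width are thus $O(n)$.

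Now take a proof of $\chi_1$ in a variant without Horn rules. All its graphs are directed trees rooted at $o$. A vertex carries $p_i$ exactly if it was created from $\Box p_i$. It carries $r$ only if it was created from $\Box r$ or from some $\Box(r\lor\Box p_j)$. So $r$ is carried neither by $o$ nor by a vertex carrying some $p_i$.

For $I\subseteq\{1,\dots,n\}$, choose a branch as follows. Whenever $\gamma_i$ is split, select its right conjunct if $i\in I$ and its left conjunct otherwise. Whenever $\neg p_i\land\chi_{i+1}$ is split, select $\chi_{i+1}$ if the vertex carries $p_i$, and $\neg p_i$ otherwise. This branch can close only on $p$. Hence every $\chi_{i+1}$ is selected on it, and for each $i$ its leaf has a vertex $v$ carrying $p_i$.

Consider the parent of any such $v$. If $i\in I$, it obtained $\Box p_i$ from $r\lor\Box p_i$, so it carries $r$. If $i\notin I$, it obtained $\Box p_i$ from the left conjunct of $\gamma_i$, so it once carried $\chi_i$. It is then $o$ or carries $p_{i-1}$, and does not carry $r$. The leaf therefore determines $I$, and the proof has at least $2^n$ distinct leaves.
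\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that logic-independent equivalence between variants of an abstract calculus amounts to mutual covering, and that it is always polynomial on proof trees. For complete proofs, the optimal exponent for making Horn reasoning explicit is $5/2$ in general and $4/3$ for regular path conditions. When repeated g-sequents are counted once, labeled proofs can in turn be exponentially more economical than nested ones.

Several questions remain. First, our bounds for regular calculi differ by a power of a logarithm, and Theorem~\ref{thm:regular} concerns tree size only. We have not determined the optimal exponents for regular calculi in the measure $s$. Second, Theorem~\ref{thm:cf-lower} uses several edge types, and we do not know whether a tense logic with one accessibility relation attains the exponent $5/2$. Third, our lower bounds allow arbitrary Horn rules in the sense of~\cite{LO}, but keep the logical rules fixed. It would be interesting to know how much is saved by adding cut, or structural rules whose conditions are not paths.

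\end{document}
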